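\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Standing assumptions}

\newcommand{\bbY}{\mathbb Y}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\Gamma}
\newcommand{\tr}{\pitchfork}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\title{Dehn filling subsurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Dehn filling theorem for mapping class groups in which the filling subgroups are supported on arbitrary proper connected subsurfaces. If they are sufficiently deep, then the quotient is acylindrically hyperbolic and the filled subsurface groups embed in it. The filling subgroups need not be cyclic or of finite index, and there is no divisibility condition. The theorem of Dahmani, Hagen and Sisto on powers of Dehn twists is a special case.

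We also show that killing suitable powers of all Dehn twists and of any finitely many partial pseudo-Anosov maps yields a hierarchically hyperbolic group. Both results follow from a shortening theorem for rotating families with several levels.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the Dehn filling theorem for relatively hyperbolic groups \cite{Osin07,GM}, one may kill any normal subgroups of the peripheral subgroups that contain no short non-trivial element. The peripheral quotients then embed, and negative curvature survives. Dahmani, Hagen and Sisto found an analogue for the mapping class group $G=MCG(S)$, where $S$ is an oriented surface of genus $g$ with $p$ punctures, and $g>0$ or $p>3$. They showed that the quotient of $G$ by the $K$th powers of Dehn twists is acylindrically hyperbolic for all non-zero multiples $K$ of some $K_0$ \cite[Theorem 1]{DHS}. That theorem fills along annuli. Here we fill along all proper subsurfaces at once, with arbitrary deep kernels.

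A \emph{domain} is an isotopy class of proper, connected, essential subsurfaces other than pairs of pants. We identify an annulus with its core curve. We write $Z\sqsubseteq Y$ if $Z$ can be isotoped into $Y$, and $G_Y$ for the group of mapping classes supported on $Y$. A \emph{filling} is a family of subgroups $N_Y\le G_Y$, one for each domain, such that
\[
hN_Yh^{-1}=N_{hY}\ \text{ for all }h\in G,\qquad N_Z\le N_Y\ \text{ if }Z\sqsubseteq Y .
\]
Its \emph{kernel} is the normal subgroup $N$ generated by the $N_Y$. Let $N_{<Y}$ be generated by the $N_Z$ with $Z\sqsubseteq Y$ and $Z\ne Y$. The filling is \emph{$L$-deep} if:
\begin{itemize}
\item for each curve $c$, the group $N_c$ is trivial or equals $\langle T_c^{K}\rangle$ for some $K\ge L$;
\item for each non-annular $Y$, every element of $N_Y\setminus N_{<Y}$ moves every vertex of the curve graph $\C(Y)$ by at least $L$.
\end{itemize}

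\begin{thmi}\label{thmi:filling}
There is $L=L(S)$ such that the following hold for every $L$-deep filling, with kernel $N$.
\begin{enumerate}
\item The group $G/N$ is acylindrically hyperbolic. More precisely, $\C(S)/N$ is hyperbolic, and $G/N$ acts on it non-elementarily with loxodromic WPD elements.
\item For every domain $Y$ we have $N\cap G_Y=N_Y$, so that $G_Y/N_Y$ embeds in $G/N$.
\end{enumerate}
\end{thmi}

If $N_Y$ is generated by the $K$th powers of the twists supported on $Y$, then $N_Y=N_{<Y}$ for non-annular $Y$, and we recover \cite[Theorem 1]{DHS}. The statement is also simple for any other single type of subsurface.

\begin{cori}\label{cori:one}
Let $Y$ be a non-annular domain and let $R\le G_Y$ be normalised by $\Stab(Y)$. Suppose that every non-trivial element of $R$ moves every vertex of $\C(Y)$ by at least $L$. Then $G/\langle\!\langle R\rangle\!\rangle$ is acylindrically hyperbolic, and $G_Y/R$ embeds in it.
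\end{cori}

For this, let $N_Z$ be generated by the groups $hRh^{-1}$ with $hY\sqsubseteq Z$.

Two kinds of filling along non-annular subsurfaces have been studied before. Clay and Mangahas \cite{CM}, building on \cite{CMM}, treat subgroups that rotate in a single projection complex, which requires the subsurfaces involved to overlap pairwise. Behrstock, Hagen, Martin and Sisto \cite{BHMS} prove that the quotients of \cite{DHS} are hierarchically hyperbolic. They then kill deep finite-index subgroups of subsurface groups, one complexity at a time, for as long as certain hyperbolic groups are residually finite. In Theorem~\ref{thmi:filling} the subsurfaces may be disjoint, nested or overlapping, and nothing is assumed about the groups $G_Y/N_Y$.

\subsection*{Hierarchically hyperbolic quotients}
Mangioni and Sisto asked whether quotients of $G$ by suitable powers of finitely many elements are hierarchically hyperbolic \cite[Question 3]{MS1}. They studied the five-punctured sphere in \cite{MS2}; see also \cite{FMS}. We obtain a positive answer, for every surface, when the elements are supported on domains and include the Dehn twists. A \emph{partial pseudo-Anosov} is an element of some $G_Y$ which is pseudo-Anosov on the non-annular domain $Y$.

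\begin{thmi}\label{thmi:hhg}
Suppose that $3g+p-3\ge2$, and let $f_1,\dots,f_s$ be partial pseudo-Anosovs. There are integers $q,K_0\ge1$ with the following property. For $K\ge K_0$, let $N$ be the normal closure of $f_1^{qK},\dots,f_s^{qK}$ and of the $K$th powers of all Dehn twists. Then $G/N$ is both hierarchically hyperbolic and acylindrically hyperbolic.
\end{thmi}

In particular, any finitely many reducible mapping classes have finite order in some quotient of $G$ with these two properties.

\subsection*{More general context and proof strategy}
As in \cite{DHS}, the aim is a Greendlinger-type lemma, which is then used to lift polygons from $\C(S)/N$ to $\C(S)$. We prove it for abstract systems of projections whose index set is divided into levels.

At the lowest level we use a windmill argument, in the tradition of \cite{DGO,Dah,CMM}. We add commuting rotation subgroups simultaneously and control them by ping-pong, much as in \cite{CLM}. For this reason we need no invariant colouring. We then show that the axioms pass to the quotient by the lowest level, which allows an induction. Proceeding by complexity is an idea from \cite{BHMS}, and projections in a quotient were defined through preferred lifts in \cite{BHS}.

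Annuli need special care, since a product of twists about curves disjoint from $c$ can twist arbitrarily far around $c$. We enlarge the annular distance so that it sees the subsurfaces adjacent to $c$, and then divide out these products (Lemma~\ref{lem:twist}).

\subsection*{What is not proved}
Our constant $L$ depends on $S$ and is not explicit, so we do not find the optimal exponent in \cite[Theorem 1]{DHS}. For a general filling we obtain WPD elements, but we do not claim that the action on $\C(S)/N$ is acylindrical.

\subsection*{Outline of the paper}
Section~\ref{sec:systems} introduces the axioms and the main technical result, Theorem~\ref{thm:main}. Its proof refers to statements established in Sections~\ref{sec:short} and~\ref{sec:bend}. Theorem~\ref{thmi:filling} is proved in Section~\ref{sec:MCG}, and Theorem~\ref{thmi:hhg} in Section~\ref{sec:HHG}.

\section{Graded projection systems}\label{sec:systems}

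In the main example, the points below are markings, the level of a domain is its complexity, and $P_Y$ is the set of markings containing $\partial Y$.

\begin{defi}\label{def:system}
Let a group $G$ act on a connected graph $\M$, whose vertices we call \emph{points}. Let it also act on a set $\bbY=\bbY_0\sqcup\dots\sqcup\bbY_m$, preserving each \emph{level} $\bbY_i$. A \emph{graded projection system} with constant $E>0$ consists of a symmetric irreflexive relation $\tr$ on $\bbY$ (\emph{transversality}) and, for each $Y\in\bbY$, of
\begin{itemize}
\item a pseudometric $d_Y$ on the set of points,
\item a non-empty set $P_Y$ of points,
\item a subgroup $\G_Y\le\Stab(Y)$ and a number $L_Y$.
\end{itemize}
All of these data are required to be $G$-equivariant. Writing $d_Z(x,Y)=\sup_{p\in P_Y}d_Z(x,p)$, we further require the following.
\begin{enumerate}
\item[(P1)] If $x,y$ are adjacent then $d_Y(x,y)\le E$.
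\item[(P2)] If $Y\tr Z$ then $\diam_ZP_Y\le E$, and $\min\{d_Y(x,Z),d_Z(x,Y)\}\le E$ for all $x$.
\item[(P3)] If $Y,Z$ are not transverse then $P_Y\cap P_Z\ne\emptyset$.
\item[(P4)] For all $x,y$, only finitely many $Y$ have $d_Y(x,y)>E$.
\item[(P5)] Let $Y,Z$ be distinct and not transverse, with the level of $Y$ at most that of $Z$. Then every $r\in\G_Y$ fixes $Z$, and $d_Z(x,rx)=0$ for all $x$.
\item[(P6)] Every $r\in\G_Y$ either lies in the group generated by the $\G_Z$ of lower level, or satisfies $d_Y(x,rx)\ge L_Y$ for all $x$.
\end{enumerate}
\end{defi}

The axioms persist if we restrict to a subgroup of $G$ and to a subset of $\bbY$ invariant under it. We will often use the following consequence of (P2):
\begin{equation}\label{eq:B}
\text{if $Y\tr Z$ and $d_Y(x,y)>2E$, then $d_Z(x,Y)\le E$ or $d_Z(y,Y)\le E$.}
\end{equation}

Call $Y$ \emph{large} for $(x,y)$ if $d_Y(x,y)>3E$. For large transverse $Y,Z$, write $Y\prec Z$ if $d_Y(y,Z)\le E$ and $d_Z(x,Y)\le E$. This is the usual time order.

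\begin{lem}\label{lem:order}
The relation $\prec$ is a strict partial order on the large elements, and any two transverse large elements are comparable.
\end{lem}

\begin{proof}
Let $Y\tr Z$ be large. If $d_Z(x,Y)\le E$, then $d_Z(y,Y)>E$, so $d_Y(y,Z)\le E$ and $Y\prec Z$. Likewise, $d_Z(y,Y)\le E$ gives $Z\prec Y$. By \eqref{eq:B} and the largeness of $Z$, exactly one of these cases occurs.

Suppose that $Y\prec Z\prec W$, and let $p\in P_Y$. Then $p$ is at $d_Z$-distance more than $E$ from every point of $P_W$. Hence $Y\tr W$ by (P3), and $d_W(p,Z)\le E$ by (P2). So $d_W(p,x)\le2E$ and $d_W(p,y)>E$, which excludes $W\prec Y$.
\end{proof}

Let $N$ be the normal subgroup generated by all the $\G_Y$, and put $C=20\cdot16^mE$. Given a point $x$, a \emph{move} replaces a point $y$ by $ry$, where $r\in\G_Y$ and $d_Y(x,y)\ge L_Y-C$.

\begin{thm}\label{thm:main}
Suppose that $L_Y\ge5C$ for all $Y$.
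\begin{enumerate}
\item For all points $x$ and all $g\in N$ there is a sequence $g=g_0,g_1,\dots,g_n=1$ with
\[
g_{i+1}=r_ig_i,\qquad r_i\in\G_{Y_i},\qquad d_{Y_i}(x,g_ix)\ge L_{Y_i}-C .
\]
\item Suppose that the groups of level $m$ are trivial, and let $Z\in\bbY_m$. There is a pseudometric $\rho_Z$ on $\M/N$ with the following two properties. If $x,y\in P_Z$, then $|\rho_Z(\bar x,\bar y)-d_Z(x,y)|\le C$. If $x,y$ are any points with $\rho_Z(\bar x,\bar y)>C$, then finitely many moves take $y$ to a point $y'$ with $d_{hZ}(x,y')\ge\rho_Z(\bar x,\bar y)-C$ for some $h\in N$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Proposition~\ref{prop:short}, Lemma~\ref{lem:compare} and Proposition~\ref{prop:quotient} below, and argue by induction on $m$. If $m=0$, then (1) is Proposition~\ref{prop:short}, and in (2) we take $\rho_Z=d_Z$.

Let $m\ge1$, and let $N^0$ be generated by the groups of level $0$. By Proposition~\ref{prop:quotient}, the quotient by $N^0$ is a system with one level fewer, with constant $15E$ and numbers $L_Y-4E$. The corresponding constant $\bar C=\frac{15}{16}C$ is at most $C-20E$, so the induction hypothesis applies.

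A move in the quotient takes place at some $\bar Y$ with $\bar d_{\bar Y}(\bar x,\bar y)\ge L_Y-4E-\bar C$. By Lemma~\ref{lem:compare}(3), after some moves of level $0$ there is a lift $Y$ with
\[
d_Y(x,y)\ge L_Y-20E-\bar C\ge L_Y-C.
\]
Thus every sequence of moves in the quotient lifts to a sequence of moves. For (1), such a sequence takes $g$ into $N^0$, and Proposition~\ref{prop:short} finishes the proof. For (2), take $\rho_Z=\rho_{\bar Z}$. The first property follows from \eqref{eq:dbar} below. The second follows by lifting the moves and applying Lemma~\ref{lem:compare}(3) once more.
\end{proof}

\section{Shortenings at the lowest level}\label{sec:short}

\begin{assumption}
In this section and the next we fix a graded projection system with $L_Y\ge100E$ for all $Y$. We put $N^0=\langle\G_Y:Y\in\bbY_0\rangle$. By (P6), if $Y\in\bbY_0$ and $r\in\G_Y\setminus\{1\}$, then $d_Y(x,rx)\ge L_Y$ for all $x$.
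\end{assumption}

Given a product $r_1\cdots r_k$ with $r_i\in\G_{Y_i}$ and $Y_i\in\bbY_0$, we always write
\[
u_i=r_1\cdots r_i,\qquad Y_i'=u_{i-1}Y_i=u_iY_i .
\]

\begin{lem}\label{lem:cut}
Let $v,w$ be points with $d_{Y_i'}(v,u_kw)>2E$ for all $i$. Let $Z'\in\bbY$ be distinct from all the $Y_i'$. Then there are $0\le i<l\le k+1$ such that $Z=u_i^{-1}Z'$ has the following properties.
\begin{enumerate}
\item $Z\tr Y_i$ if $i\ge1$, and $Z\tr Y_l$ if $l\le k$, and $Z\ne Y_s$ for $i<s<l$.
\item We have $|d_{Z'}(v,u_kw)-d_Z(p,q)|\le2E$ for all $p\in P_{Y_i}$ and $q\in P_{Y_l}$, with the convention $P_{Y_0}=\{v\}$ and $P_{Y_{k+1}}=\{w\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ consist of $0$, $k+1$ and the indices $i$ with $Y_i'\tr Z'$. Call $i\in I$ \emph{early} if $i=0$ or $d_{Z'}(v,Y_i')\le E$. Call it \emph{late} if $i=k+1$ or $d_{Z'}(u_kw,Y_i')\le E$. By \eqref{eq:B} every element of $I$ is early or late. So there are consecutive elements $i<l$ of $I$ with $i$ early and $l$ late.

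By (P5) and induction on $s$, the elements $r_s$ with $i<s<l$ fix $Z$ and move no point with respect to $d_Z$. In particular $u_s^{-1}Z'=Z$ for $i\le s<l$, which gives (1). Also $d_{Z'}(v,u_kw)=d_Z(u_i^{-1}v,\,r_l\cdots r_kw)$. These two points are within $E$ of $p$ and $q$, respectively.
\end{proof}

\begin{prop}[Shortening]\label{prop:short}
For all points $x$ and all $g\in N^0$ there is a sequence $g=g_0,\dots,g_n=1$ with $g_{i+1}=r_ig_i$, where $r_i\in\G_{Y_i}$, $Y_i\in\bbY_0$ and $d_{Y_i}(x,g_ix)\ge L_{Y_i}-10E$.
\end{prop}

\begin{proof}
We construct increasing sets of points $W_j$ and increasing sets $A_j\subseteq\bbY_0$. Both will be invariant under $H_j=\langle\G_Y:Y\in A_j\rangle$, and we will have
\begin{equation}\label{eq:windmill}
\diam_ZW_j\le6E\quad\text{for all }Z\in\bbY_0\setminus A_j .
\end{equation}
Start with $W_0=\{x\}$ and $A_0=\emptyset$. Given $W_j$ and $A_j$, let $V$ be the $1$-neighbourhood of $W_j$ in $\M$, and put
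\[
O=\{Y\in\bbY_0\setminus A_j:\diam_YV>2E\},\qquad R=\langle\G_Y:Y\in O\rangle .
\]
The group $H_j$ preserves $V$ and $O$, so it normalises $R$. Define $W_{j+1}=RV$ and $A_{j+1}=R(A_j\cup O)$. Then $H_{j+1}=RH_j$ preserves both sets.

For $Y\in O$ we have $\diam_YV\le8E$, by \eqref{eq:windmill} and (P1). Moreover, \eqref{eq:B} shows that
\begin{equation}\label{eq:near}
\text{if $Y\in O$ and $Z\tr Y$, then $d_Z(v,Y)\le E$ for some $v\in V$.}
\end{equation}

\textbf{Ping-pong:} Let $u=r_1\cdots r_k$ be a shortest expression of an element of $R$, with $r_i\in\G_{Y_i}$ and $Y_i\in O$. Let $v,w\in V$, and put $w_i=r_{i+1}\cdots r_kw$. We show by descending induction on $i$ that
\begin{equation}\label{eq:pp}
\text{$w_i$ is within $2E$ of a point of $V$ with respect to $d_{Y_i}$.}
\end{equation}
Let $l>i$ be the first index with $Y_l\tr Y_i$, or $l=k+1$ if there is none. No $Y_s$ with $i<s<l$ equals $Y_i$. Indeed, for the first such $s$ the letters in between would normalise $\G_{Y_i}$, and we could shorten the expression. So $d_{Y_i}(w_i,w_{l-1})=0$ by (P5), and we are done if $l=k+1$.

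Otherwise, the induction hypothesis and \eqref{eq:near} give $d_{Y_l}(w_l,Y_i)\le2E+8E+E$. As $w_{l-1}=r_lw_l$ and $r_l\ne1$, we get $d_{Y_l}(w_{l-1},Y_i)>E$. Hence $d_{Y_i}(w_{l-1},Y_l)\le E$, and \eqref{eq:near} yields \eqref{eq:pp}.

\textbf{The next windmill:} Applying \eqref{eq:pp} to $u$ and to $u^{-1}$, we obtain
\[
d_{Y_i'}(v,uw)=d_{Y_i}(u_{i-1}^{-1}v,r_iw_i)\ge100E-12E .
\]
So Lemma~\ref{lem:cut} applies to any $Z'\in\bbY_0\setminus A_{j+1}$. The resulting $Z$ is not in $A_j\cup O$, so $\diam_ZV\le2E$. By \eqref{eq:near}, $d_Z(p,q)\le4E$, and therefore $d_{Z'}(v,uw)\le6E$. Every pair of points of $W_{j+1}$ is an $R$-translate of a pair $(v,uw)$. This proves \eqref{eq:windmill} for $j+1$.

\textbf{Conclusion:} The $W_j$ exhaust $\M$. By \eqref{eq:windmill}, every $Y\in\bbY_0$ with $\G_Y\ne1$ lies in some $A_j$, so $N^0=\bigcup H_j$. Write $g\in H_{j+1}\setminus H_j$ as $r_1\cdots r_kh$, with $r_1\cdots r_k$ as above and $h\in H_j$. Applying \eqref{eq:pp} with $w=hx$ gives $d_{Y_1}(x,r_1^{-1}gx)\le10E$. Hence $d_{Y_1}(x,gx)\ge L_{Y_1}-10E$. Replace $g$ by $r_1^{-1}g$, and conclude by induction on $(j,k)$.
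\end{proof}

\section{Bending and projecting}\label{sec:bend}

\subsection{Bending}
Fix points $x,y$. A set $\B\subseteq\bbY_0$ is \emph{flexible} for $(x,y)$ if $d_Y(x,ry)\ge10E$ for all $Y\in\B$ and all $r\in\G_Y$, including $r=1$. Such a set is finite. We list it as $Y_1,\dots,Y_k$ so that $Y_i\prec Y_l$ implies $i<l$. A \emph{bending} of $y$ along $\B$ is a point $y'=r_1\cdots r_ky$ with $r_i\in\G_{Y_i}$.

The point of the next lemma is that the errors do not grow with $k$.

\begin{lem}\label{lem:bend}
Let $y'=r_1\cdots r_ky$ be a bending along $\B$.
\begin{enumerate}
\item Let $s\in\G_{Y_i}$ and $s'=u_{i-1}su_{i-1}^{-1}\in\G_{Y_i'}$. Then $s'y'$ is a bending along $\B$, and $|d_{Y_i'}(x,s'y')-d_{Y_i}(x,sr_iy)|\le4E$.
\item If $Z\in\bbY\setminus\B$ is large for $(x,y)$, then $d_{u_iZ}(x,y')\ge d_Z(x,y)-4E$ for some $i$.
\item Suppose that $Z'\in\bbY$ is none of the $Y_i'$, and that $d_{Z'}(x,y')>7E$. Then $Z'=u_iZ$, where $Z\notin\B$ and $d_Z(x,y)\ge d_{Z'}(x,y')-4E$, and either $i=0$ or $Y_i\prec Z$.
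\end{enumerate}
\end{lem}

\begin{proof}
Put $y_i=r_{i+1}\cdots r_ky$ and $x_i=u_i^{-1}x$. Let $Z$ be large for $(x,y)$, and suppose that no $Y_l$ with $l>i$ equals or precedes $Z$. We claim that $d_Z(y,y_i)\le2E$.

We use descending induction on $i$. Let $l>i$ be the first index with $Y_l\tr Z$; if there is none, the claim follows from (P5). Then $Z\prec Y_l$, and $d_Z(y_i,r_ly_l)=0$ by (P5). By induction $d_{Y_l}(y,y_l)\le2E$, so $d_{Y_l}(x,r_ly_l)\ge8E$. Since $d_{Y_l}(x,Z)\le E$, axiom (P2) gives $d_Z(r_ly_l,Y_l)\le E$. As $d_Z(y,Y_l)\le E$, the claim follows.

Symmetrically, $d_Z(x,x_i)\le2E$ if no $Y_l$ with $l\le i$ equals or follows $Z$.

For (1), note that $s'y'=r_1\cdots r_{i-1}(sr_i)r_{i+1}\cdots r_ky$ and $d_{Y_i'}(x,s'y')=d_{Y_i}(x_{i-1},sr_iy_i)$. Now apply the claim and its symmetric version to $Z=Y_i$. For (2), let $i$ be the last index with $Y_i\prec Z$, or $0$ if there is none. By Lemma~\ref{lem:order} both versions apply, and $d_{u_iZ}(x,y')=d_Z(x_i,y_i)$.

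For (3), part (1) allows us to apply Lemma~\ref{lem:cut} with $(v,w)=(x,y)$. It gives $d_Z(p,q)>5E$. By \eqref{eq:B}, each of $p,q$ is within $E$ of $x$ or of $y$. Hence $Z$ is large, the stated inequality holds, and $p,q$ are near different ones of $x,y$. If $p$ were near $y$ and $q$ near $x$, we would have $Y_l\prec Z\prec Y_i$, contrary to $i<l$. So $Y_i\prec Z$ if $i\ge1$, and $Z\prec Y_l$ if $l\le k$. Together with Lemma~\ref{lem:cut}(1), this shows that $Z\notin\B$.
\end{proof}

\subsection{Reduced pairs}
A pair $(x,y)$ is \emph{$A$-reduced} if $d_Y(x,ry)\ge A$ for all $Y\in\bbY_0$ and all $r\in\G_Y\setminus\{1\}$. This condition is symmetric in $x$ and $y$.

If $(x,y)$ is $10E$-reduced, then $\B=\{Y\in\bbY_0:d_Y(x,y)\ge10E\}$ is flexible. Let $\Omega(x,y)$ be the set of bendings along it. By Lemma~\ref{lem:bend}(3), a bending $y'$ satisfies $d_Y(x,y')<14E$ for all $Y\in\bbY_0$ other than the $Y_i'$. With Lemma~\ref{lem:bend}(1), this gives:
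\begin{equation}\label{eq:closed}
y'\in\Omega(x,y),\quad Y\in\bbY_0,\quad d_Y(x,y')\ge14E\quad\Longrightarrow\quad\G_Yy'\subseteq\Omega(x,y).
\end{equation}

\begin{lem}\label{lem:reduced}
Let $x$ be a point.
\begin{enumerate}
\item Every $N^0$-orbit contains a point $y$ such that $(x,y)$ is $40E$-reduced.
\item Let $(x,y^*)$ be $10E$-reduced, and let $y\in N^0y^*$. Then $y$ can be taken into $\Omega(x,y^*)$ by finitely many steps $y\mapsto ry$, where $r\in\G_Y$, $Y\in\bbY_0$ and $d_Y(x,y)\ge L_Y-24E$. If $(x,y)$ is also $10E$-reduced, then $\Omega(x,y)\cap\Omega(x,y^*)\ne\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pair $(x,x)$ is $40E$-reduced, and replacing $y$ by a neighbour loses at most $E$. Since $\M$ is connected, it suffices to find a $40E$-reduced bending of a given $10E$-reduced pair $(x,y)$.

If some $r\in\G_{Y_i}$ has $d_{Y_i}(x,ry)<50E$, let $r_i=r$. Otherwise let $r_i=1$. In both cases $d_{Y_i}(x,sr_iy)\ge50E$ for all $s\in\G_{Y_i}\setminus\{1\}$. By Lemma~\ref{lem:bend}(1), the resulting bending $y'$ satisfies the required inequality at each $Y_i'$. It satisfies it at every other $Y\in\bbY_0$ because $d_Y(x,y')<14E$.

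(2) Let $y'\in\Omega(x,y^*)$. Proposition~\ref{prop:short}, with base point $y'$, gives a sequence taking $y$ to $y'$. We use induction on its length. Its first step applies some $r\in\G_Y$ with $d_Y(y',y)\ge L_Y-10E$. If $d_Y(x,y')\ge14E$, replace $y'$ by $r^{-1}y'$, which is in $\Omega(x,y^*)$ by \eqref{eq:closed}. Otherwise $d_Y(x,y)\ge L_Y-24E$, and we replace $y$ by $ry$. In both cases the new pair is a translate of $(y',ry)$, so it has a shorter sequence. If $(x,y)$ is $10E$-reduced, then the steps stay in $\Omega(x,y)$ by \eqref{eq:closed}.
\end{proof}

\subsection{Projecting}
Let $Z$ have positive level. Let $N^0_Z$ be generated by the $\G_Y$ with $Y\in\bbY_0$ not transverse to $Z$. By (P5), this group fixes $Z$ and moves no point with respect to $d_Z$.

A point $y$ is \emph{$Z$-reduced} if $d_Y(z,ry)\ge10E$ for all $z\in P_Z$, all $Y\in\bbY_0$ transverse to $Z$, and all $r\in\G_Y\setminus\{1\}$. This holds if $y\in P_Z$. It also holds if $(z,y)$ is $11E$-reduced for some $z\in P_Z$, so every $N^0$-orbit contains $Z$-reduced points.

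\begin{lem}\label{lem:welldefined}
Any two $Z$-reduced points in the same $N^0$-orbit are at $d_Z$-distance at most $4E$.
\end{lem}

\begin{proof}
Fix $z\in P_Z$, and let $y$ be $Z$-reduced. The set $\B=\{Y\in\bbY_0:Y\tr Z,\ d_Y(z,y)\ge10E\}$ is flexible for $(z,y)$. Let $\Omega_Z(y)$ be the set of $N^0_Z$-translates of bendings along $\B$.

If $\B\ne\emptyset$, every bending $y'$ has $d_{Y_1}(z,y')\ge6E$, and so $d_Z(y',Y_1)\le E$. Hence $\Omega_Z(y)$ lies within $2E$ of $y$ with respect to $d_Z$.

We claim that if $y'\in\Omega_Z(y)$, $Y\in\bbY_0$ and $d_Y(z,y')\ge15E$, then $\G_Yy'\subseteq\Omega_Z(y)$. This is clear unless $Y\tr Z$. In that case, after translating by $N^0_Z$, we may assume that $y'$ is a bending and that $d_Y(z,y')\ge14E$. It suffices to show that $Y$ is one of the $Y_i'$. If it is not, Lemma~\ref{lem:bend}(3) gives $Y=u_iW$ with $W\notin\B$ and $d_W(z,y)\ge10E$. So $W$ is not transverse to $Z$. Thus $W\ne Y$, so $i\ge1$ and $Y_i\prec W$. A point of $P_W\cap P_Z$ is then within $E$ of both $y$ and $z$ with respect to $d_{Y_i}$, which is impossible.

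Let $\hat y\in N^0y$ be another $Z$-reduced point. We argue as in Lemma~\ref{lem:reduced}(2), with one point of $\Omega_Z(y)$ and one of $\Omega_Z(\hat y)$. At each step they are at $d_Y$-distance at least $90E$, so the claim allows us to rotate one of them. Therefore the two sets meet.
\end{proof}

Denote images modulo $N^0$ by bars. Define $\bar d_{\bar Z}(\bar x,\bar y)$ to be the Hausdorff distance, for $d_Z$, between the sets of $Z$-reduced lifts of $\bar x$ and of $\bar y$. This is a pseudometric, and it depends only on $\bar Z$. By Lemma~\ref{lem:welldefined},
\begin{equation}\label{eq:dbar}
|\bar d_{\bar Z}(\bar x,\bar y)-d_Z(x,y)|\le4E\quad\text{if $x$ and $y$ are $Z$-reduced.}
\end{equation}

\begin{lem}\label{lem:compare}
Put $\bar d=\bar d_{\bar Z}(\bar x,\bar y)$.
\begin{enumerate}
\item Suppose that $\bar d>6E$, that $z\in P_Z$, and that $(z,x)$ is $40E$-reduced. Then $\bar y$ has a $Z$-reduced lift $y$ such that $(x,y)$ is $38E$-reduced.
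\item Suppose that $\bar d>15E$ and that $(x,y)$ is $10E$-reduced. Then $d_Z(x,y)\ge\bar d-12E$ for some lift $Z$ of $\bar Z$.
\item Suppose that $\bar d>15E$, and let $x,y$ be any lifts. Then steps as in Lemma~\ref{lem:reduced}(2) take $y$ to a point $y'$ with $d_Z(x,y')\ge\bar d-16E$ for some lift $Z$ of $\bar Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a lift $y_0$ with $(z,y_0)$ being $40E$-reduced. Apply Lemma~\ref{lem:reduced}(1) to the subsystem formed by the $Y\in\bbY_0$ not transverse to $Z$. This gives $y\in N^0_Zy_0$ satisfying the required inequality at all such $Y$.

Now let $Y\in\bbY_0$ be transverse to $Z$, and let $r\in\G_Y\setminus\{1\}$. Since $N^0_Z$ preserves $P_Z$, we have $d_Y(z',ry)\ge39E$ for all $z'\in P_Z$. So $y$ is $Z$-reduced, and $d_Z(x,y)>2E$ by \eqref{eq:dbar}. By \eqref{eq:B}, either $d_Y(x,z)\le E$ or $d_Y(y,z)\le E$. In the first case $d_Y(x,ry)\ge38E$. In the second, $d_Y(x,ry)\ge d_Y(x,rz)-E\ge39E$.

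(2) By (1) and \eqref{eq:dbar}, after a translation, there are lifts $y^*$ and $Z^*$ such that $(x,y^*)$ is $10E$-reduced and $d_{Z^*}(x,y^*)\ge\bar d-4E$. By Lemma~\ref{lem:reduced}(2) there is $y'\in\Omega(x,y^*)\cap\Omega(x,y)$. Lemma~\ref{lem:bend}(2) gives a lift $Z'$ with $d_{Z'}(x,y')\ge\bar d-8E>7E$. Now apply Lemma~\ref{lem:bend}(3).

(3) Choose a lift $y^*$ with $(x,y^*)$ being $10E$-reduced. Apply (2) to this pair, and then Lemmas~\ref{lem:reduced}(2) and~\ref{lem:bend}(2).
\end{proof}

Let $P_{\bar Z}$ and $\G_{\bar Z}$ be the images of $P_Z$ and $\G_Z$. Declare $\bar Z\tr\bar W$ if every lift of $\bar Z$ is transverse to every lift of $\bar W$.

\begin{prop}\label{prop:quotient}
These data form a graded projection system for the action of $G/N^0$ on $\M/N^0$ and $(\bbY\setminus\bbY_0)/N^0$, with constant $15E$ and with $L_{\bar Z}=L_Z-4E$.
\end{prop}

\begin{proof}
Adjacent points form a $10E$-reduced pair, and every pair in the quotient has a $10E$-reduced lift. So (P1) and (P4) follow from Lemma~\ref{lem:compare}(2). Axiom (P3) is immediate. An element $r$ fixing $Z$ carries the $Z$-reduced lifts of $\bar x$ onto those of $\bar r\bar x$. This gives (P5) and, with \eqref{eq:dbar}, it gives (P6).

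For (P2), let $\bar Z\tr\bar W$, and let $w,w'\in P_W$. As in the proof of Lemma~\ref{lem:compare}(1), translate $w'$ by $N^0_W$ so that $(w,w')$ satisfies the condition for being $10E$-reduced at each $Y\in\bbY_0$ not transverse to $W$. At the other $Y$ the condition holds because $d_Y(w,w')\le E$. Every lift $Z$ has $d_Z(w,w')\le E$, so $\bar d_{\bar Z}(\bar w,\bar w')\le15E$ by Lemma~\ref{lem:compare}(2).

Finally, suppose that $\bar d_{\bar Z}(\bar x,\bar w)>15E$ for some $\bar w\in P_{\bar W}$, and let $z\in P_Z$. Choose lifts $w\in P_W$ so that $(z,w)$ is $40E$-reduced. By Lemma~\ref{lem:compare}(1), there is a $Z$-reduced lift $x$ such that $(w,x)$ is $38E$-reduced. Then $d_Z(x,w)>E$, so $d_W(x,z)\le E$. Both $x$ and $z$ are $W$-reduced, so $\bar d_{\bar W}(\bar x,\bar z)\le5E$.
\end{proof}

\section{Applications to mapping class groups}\label{sec:MCG}

From now on $G=MCG(S)$. As usual, curve graphs of complexity one are Farey graphs, and the closed torus is treated like the once-punctured torus.

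\subsection{Subsurface projections}
Let $\M$ be the graph of complete clean markings \cite{MM2}. A marking \emph{contains} its base curves, and $P_Y$ is the set of markings containing $\partial Y$. A multicurve \emph{cuts} $Y$ if it has non-empty projection to $\C(Y)$. If it does not cut $Y$, then $G_Y$ fixes each of its curves. Two domains are transverse if they are neither nested nor disjoint.

Let $d^\pi_Y(x,y)$ be the Hausdorff distance between the projections of $x$ and $y$ to $\C(Y)$. Put $D_Y=d^\pi_Y$ if $Y$ is not an annulus. For a curve $c$, put
\[
D_c=\max\{d^\pi_V: V=c\text{ or }c\subseteq\partial V\}.
\]
There is $E=E(S)$ such that the following hold.
\begin{enumerate}
\item[(F1)] The pseudometrics $D_Y$ satisfy (P1)--(P4).
\item[(F2)] Let $W$ be $S$ or a non-annular domain, and let $Y\sqsubseteq W$ with $Y\ne W$. Suppose that all vertices of a geodesic from $v$ to $w$ in $\C(W)$ cut $Y$. If $x$ contains $\partial W\cup v$ and $y$ contains $\partial W\cup w$, then $D_Y(x,y)\le E$.
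\end{enumerate}
For $d^\pi_Y$ these are standard results of Masur--Minsky \cite{MM2} and Behrstock \cite{Beh}; in particular, (F2) is the bounded geodesic image theorem. They extend to $D_c$ for two reasons. First, each domain has finitely many boundary curves. Second, a curve crossing $c$ cuts every $V$ occurring in $D_c$. Thus if $c\tr Z$, every domain occurring in $D_c$ is cut by $\partial Z$, every domain occurring in $D_Z$ is cut by $c$, and domains of the first kind are transverse to those of the second.

\subsection{Twisting}
Fix a filling. For a possibly empty multicurve $\sigma$, let $\Lk(\sigma)$ be its link in the curve complex, and let $T(\sigma)$ be generated by the $N_a$ for curves $a\in\Lk(\sigma)$. For $c\in\Lk(\sigma)$, put
\[
d^\sigma_c(x,y)=\inf_{h\in T(\sigma\cup c)}D_c(x,hy).
\]
These pseudometrics are bounded by $D_c$, so they satisfy (P1)--(P4). With $\G_c=N_c$ they satisfy (P5) by construction. We get a system for $T(\sigma)$ with a single level, provided that (P6) holds.

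\begin{lem}\label{lem:twist}
For each $\ell$ there is $K$ with the following property. Suppose that every non-trivial $N_a$ is generated by a power of $T_a$ of exponent at least $K$. Then $d^\sigma_c(x,rx)\ge\ell$ for all $\sigma$, all $c\in\Lk(\sigma)$, all markings $x$ and all $r\in N_c\setminus\{1\}$.
\end{lem}

\begin{proof}
We use descending induction on the number of curves in $\sigma$, for all $\ell$ at once. Put $\tau=\sigma\cup c$, and suppose that $D_c(x,hT_c^jx)<\ell$ with $h\in T(\tau)$. We will bound $|j|$. Throughout, ``bounded'' means bounded in terms of $\ell$ and $S$.

There is a marking containing $\tau$ whose projections to all domains not cut by $\tau$ are uniformly close to those of $x$ \cite[\S2]{BM}. Replace $x$ by this marking. Then $d^\pi_c(x,hT_c^jx)$ is bounded. So is $d^\pi_V(x,hx)$, for every non-annular $V$ that is not cut by $\tau$ and has $c\subseteq\partial V$. It suffices to bound $d^\pi_c(x,hx)$.

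\textbf{A short path of arcs:} Cut $S$ along $\tau$. Let $b$ be either side of $c$, and let $W$ be the component containing $b$. Consider the graph of essential arcs of $W$ with both ends on $b$, where edges record disjointness. If $W$ is a pair of pants, this graph is a point. Otherwise, by the distance formula of Masur--Schleimer \cite[\S7]{MSch}, the distance between two arcs is bounded in terms of their largest projection distance in a subsurface having $b$ as a boundary component. Choose an arc $\alpha_0$ with bounded intersection with $x$. We obtain a path $\alpha_0,\dots,\alpha_k=h\alpha_0$ with $k$ bounded.

\textbf{Bending the path:} By induction, for large $K$ the system associated with $\tau$ satisfies (P6) with numbers as large as we wish. (This is vacuous if $\tau$ is a pants decomposition.) Proposition~\ref{prop:short} gives a sequence $h=h_0,\dots,h_n=1$ with $h_{t+1}=r_th_t$ and $r_t\in N_{a_t}$, where $a_t\in\Lk(\tau)$ and $D_{a_t}(x,h_tx)$ is as large as we wish. We use the same sequence for both sides of $c$. From now on we read $r_t$ and $h=r_0^{-1}\cdots r_{n-1}^{-1}$ in the mapping class group of $S$ cut along $c$, relative to the boundary.

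For an arc $\alpha$, let $B(\alpha)$ be generated by the $N_a$ with $a\in\Lk(\tau)$ disjoint from $\alpha$. We show by induction on $n$ that, for any path of length $k$ from $\alpha_0$ to $h\alpha_0$,
\begin{equation}\label{eq:product}
h\in B(\alpha_k)\cdots B(\alpha_0).
\end{equation}
Suppose that every $\alpha_i$ crosses $a_0$. Each domain occurring in $D_{a_0}$ is then either cut by $\tau$, or contained in $W$ and cut by every $\alpha_i$. So $D_{a_0}(x,hx)$ is bounded, which we have excluded. Hence $r=r_0$ lies in some $B(\alpha_i)$. The path $\alpha_0,\dots,\alpha_i,r\alpha_{i+1},\dots,r\alpha_k$ ends at $h_1\alpha_0$. By induction,
\[
rh\in rB(\alpha_k)\cdots B(\alpha_{i+1})\,r^{-1}B(\alpha_i)\cdots B(\alpha_0),
\]
which gives \eqref{eq:product}.

\textbf{Conclusion:} Let $\tilde c$ be a lift of $c$ to the universal cover. Its endpoints divide the circle at infinity into two lines. Parametrise them by $\mathbb R$ so that the deck transformation along $\tilde c$ is translation by $1$. The mapping class group of the cut surface acts on both lines, through the lifts that fix $\tilde c$ pointwise, and commutes with this translation.

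The group $B(\alpha)$ preserves each lift of $\alpha$ starting on $\tilde c$, and the lift of $c$ at its other end. So it has a fixed point in the line on the side $b$, and it moves every point of that line by at most $1$. By \eqref{eq:product} for both sides, $h$ moves the points of both lines by a bounded amount. This bounds $d^\pi_c(x,hx)$.
\end{proof}

\begin{prop}\label{prop:greendlinger}
For each $\ell$ there is $L$ such that every $L$-deep filling has the following property. For all markings $x$ and all $g\in N$ there is a sequence $g=g_0,\dots,g_n=1$ with $g_{i+1}=r_ig_i$, where $r_i\in N_{Y_i}$ and $D_{Y_i}(x,g_ix)\ge\ell$.
\end{prop}

\begin{proof}
Let $\bbY$ be the set of domains, graded by complexity, with the annuli at level $0$. Put $\G_Y=N_Y$. Let $d_c=d^\emptyset_c$ for annuli, and let $d_Y(x,y)=\inf_{h\in N_{<Y}}D_Y(x,hy)$ otherwise. Since $d_Y\le D_Y$, axioms (P1)--(P4) hold with constant $E$.

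In the situation of (P5), $Y$ is nested in $Z$ or disjoint from it. If $Z$ is an annulus or $Y\sqsubseteq Z$, the axiom holds by the definition of $d_Z$. Otherwise $N_Y$ acts trivially on $\C(Z)$.

Axiom (P6) holds with numbers $L_Y$ that tend to infinity with $L$. This follows from Lemma~\ref{lem:twist} for annuli, and from the definition of depth for the other domains. Now apply Theorem~\ref{thm:main}(1).
\end{proof}

\subsection{Lifting}
We now use the lifting method of \cite[\S4]{DHS}. Fix a convex-cocompact free subgroup $Q\le G$ of rank $2$, and a marking $x_Q$. Orbit maps $Q\to\C(S)$ are quasi-isometric embeddings, and there is $\kappa\ge E$ with $D_Y(x_Q,\phi x_Q)\le\kappa$ for all $\phi\in Q$ and all domains $Y$; see \cite{FM,KL} and \cite[Lemma 5.1]{DT}.

\begin{assumption}
In the rest of this section the filling is $L$-deep, where $L$ is given by Proposition~\ref{prop:greendlinger} for $\ell=4\kappa+1$.
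\end{assumption}

\begin{lem}\label{lem:polygon}
Let $k\le4$, and let $\gamma_i$ be a geodesic in $\C(S)$ from $v_{i-1}$ to $v_i$, for $1\le i\le k$. Let $x_i$ be a marking containing $v_i$, and suppose that $(v_k,x_k)=(gv_0,gx_0)$ with $g\in N$. Call $\gamma_i$ \emph{thick} if $D_Y(x_{i-1},x_i)\le\kappa$ for all $Y$.

Suppose that each side is thick or projects to a geodesic of $\C(S)/N$. Then there is a closed geodesic polygon with the same image in $\C(S)/N$, in which each thick side has been replaced by an $N$-translate.
\end{lem}

\begin{proof}
Use induction on the length of the sequence that Proposition~\ref{prop:greendlinger} gives for $x_0$ and $g$. Let $r\in N_Y$ be its first step. Some $i$ has $D_Y(x_{i-1},x_i)>\kappa$. Then $\gamma_i$ is not thick, and by (F2) it has a vertex that does not cut $Y$, and hence is fixed by $r$. Apply $r$ to the part of the polygon after this vertex, and to $x_i,\dots,x_k$. The image of the polygon is unchanged, so the new side $\gamma_i$ is still a geodesic. The other sides have only been translated, and $g$ has become $rg$.
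\end{proof}

For a multicurve $\tau$, let $N(\tau)$ be generated by the $N_Y$ such that $\tau$ does not cut $Y$. Two multicurves are \emph{compatible} if they do not cross.

\begin{lem}\label{lem:chain}
Let $\tau_0,\dots,\tau_k=g\tau_0$ be non-empty multicurves, with $0\le k\le4$ and $g\in N$. If consecutive ones are compatible, then $g\in N(\tau_k)\cdots N(\tau_0)$.
\end{lem}

\begin{proof}
Take $x$ containing $\tau_0$, and let $r\in N_Y$ be the first step given by Proposition~\ref{prop:greendlinger}. If every $\tau_i$ cut $Y$, then (F2) would give $D_Y(x,gx)\le4E$. So $r$ lies in some $N(\tau_i)$. Conclude by induction, exactly as for \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:filling}]
\textbf{Hyperbolicity:} Paths in $\C(S)/N$ lift to paths, and geodesics to geodesics. By Lemma~\ref{lem:polygon}, geodesic triangles lift to geodesic triangles. These are uniformly thin \cite{MM1}, and the quotient map is $1$-Lipschitz.

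\textbf{Loxodromic elements:} Let $v$ be a curve of $x_Q$, and let $\phi\in Q$. Apply Lemma~\ref{lem:polygon} to the thick side $[v,\phi v]$, followed by a lift of a geodesic from $\bar\phi\bar v$ to $\bar v$. This shows that $d(\bar v,\bar\phi\bar v)=d(v,\phi v)$. So $Q$ embeds quasi-isometrically in $\C(S)/N$, and the action is non-elementary.

\textbf{WPD:} Let $\phi\in Q\setminus\{1\}$, and suppose that $\bar h\in G/N$ moves $\bar v$ and $\bar\phi^j\bar v$ by at most $t$. Apply Lemma~\ref{lem:polygon} to a quadrilateral with two sides of length at most $t$, and with thick sides $[v,\phi^jv]$ and its translate by a lift of $\bar h$. We obtain a lift of $\bar h$ that moves $v$ and $\phi^jv$ by at most $t$. Since $\phi$ is WPD \cite{BF}, there are only finitely many such elements once $j$ is large in terms of $t$. So $\bar\phi$ is WPD, and $G/N$ is acylindrically hyperbolic by \cite[Theorem 1.2]{Osin16}.

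\textbf{Subsurface groups:} Let $g\in N\cap G_Y$. Lemma~\ref{lem:chain} with $k=0$ gives $g\in N(\partial Y)$. So $g=g'g''$, where $g'\in N_Y$ and $g''$ is supported off $Y$. Since $g''$ also lies in $G_Y$, it is a multitwist about $\partial Y$. Apply the lemma again, to a pants decomposition $\tau\supseteq\partial Y$. It gives $g''\in\prod_{c\in\tau}N_c$. The twists about the curves of $\tau$ are independent, so $g''\in\prod_{c\subseteq\partial Y}N_c\le N_Y$.
\end{proof}

\section{Hierarchically hyperbolic quotients}\label{sec:HHG}

We now prove Theorem~\ref{thmi:hhg}. Unless stated otherwise, constants in this section depend on $S$ and $f_1,\dots,f_s$, but not on $K$.

\subsection{A system of axes}
An \emph{axis} $\alpha$ consists of the support $Z$ of a conjugate of some $f_i$, together with the unordered pair of its fixed points in $\partial\C(Z)$. There are finitely many orbits of axes. Regarding $\partial Z$ as punctures, the image of $\Stab(\alpha)$ in the mapping class group of $Z$ is virtually cyclic \cite{BF}. Choose $q$ so that each of these images has a normal infinite cyclic subgroup of index dividing $q$.

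Let $A_\alpha\le G_Z$ be generated by the twists about $\partial Z$ and by those conjugates of the $f_i^q$ that have axis $\alpha$. The twists are central, and the quotient by them is infinite cyclic. So $A_\alpha$ is abelian. Let $a_\alpha\in A_\alpha$ map to a generator of this quotient, and let $t_\alpha>0$ be its stable translation length on $\C(Z)$. Put
\[
\G_\alpha=\{a^K:a\in A_\alpha\},\qquad\G_c=\langle T_c^K\rangle .
\]
Let $N_Y$ be generated by the $\G_c$ and $\G_\alpha$ with support nested in $Y$. This is a filling, and its kernel is the group $N$ of Theorem~\ref{thmi:hhg}.

For each axis choose, equivariantly, a $\Stab(\alpha)$-orbit of markings of $Z$. Their base curves form a quasi-line $Q_\alpha\subseteq\C(Z)$. Let $P_\alpha$ be the set of markings in $P_Z$ that restrict to one of the chosen ones. We define a system with three levels.
\begin{itemize}
\item Level $0$ consists of the annuli, with $d_c=d^\emptyset_c$ and the groups $\G_c$.
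\item Level $1$ consists of the axes, with the groups $\G_\alpha$. To define $d_\alpha(x,y)$, project $x$ and $y$ to $\C(Z)$, then to their closest points in $Q_\alpha$, and take the Hausdorff distance.
\item Level $2$ consists of the non-annular domains, with trivial groups and with $d_Y(x,y)=\inf_{h\in N_Y}D_Y(x,hy)$.
\end{itemize}
An axis with support $Z$ is transverse to a domain $V$ if $\partial V$ cuts $Z$. Two distinct axes are transverse if their supports are not disjoint.

\begin{lem}\label{lem:axes}
This is a graded projection system whose constant is independent of $K$. The numbers in (P6) can be taken to tend to infinity with $K$, with $L_\alpha=Kt_\alpha-C_0$ for a constant $C_0$.
\end{lem}

\begin{proof}
Closest-point projection increases distances by at most an additive constant. This gives (P1). For (P3), markings of disjoint subsurfaces can be prescribed independently. Axes with a common support are axes of WPD elements, so they satisfy (P2) and (P4) among themselves \cite{BF,BBF}. Since a large value of $d_\alpha$ forces a large value of $D_Z$, axiom (P4) follows in general.

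For the remaining cases of (P2), let $\alpha$ have support $Z$, and suppose that $\partial V$ cuts $Z$. Then $V$ is transverse to $Z$, or is properly nested in $Z$ and not peripheral. In both cases $P_\alpha$ has bounded projection to $\C(V)$; in the second case this is because orbits of a pseudo-Anosov have bounded projections to proper subsurfaces. Suppose that $x$ is far from $P_\alpha$ in $\C(V)$. In the first case, $x$ is close to $\partial V$ in $\C(Z)$, by the Behrstock inequality. In the second, a shortest geodesic from $x$ to $Q_\alpha$ in $\C(Z)$ passes close to $\partial V$, by (F2). Either way, $x$ and $\partial V$ have nearby projections to $Q_\alpha$.

This proves (P2) for $\alpha$ and a non-annular domain. For an annulus $c$, apply it to each $V$ occurring in $D_c$. For two transverse axes with different supports, the boundary of one support cuts the other, and we take $V$ to be the former.

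Axiom (P5) is checked as in Proposition~\ref{prop:greendlinger}. For (P6), use Lemma~\ref{lem:twist} at level $0$. An element of $\G_\alpha$ either lies in the group generated by the $\G_c$ with $c\subseteq\partial Z$, or has stable translation length at least $Kt_\alpha$.
\end{proof}

\begin{lem}\label{lem:links}
Given $L$, the following hold for all large $K$. The filling is $L$-deep, and $\C(Y)/N_Y$ is hyperbolic for every non-annular domain $Y$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:main}(1) to the subsystem of annuli and axes with support properly nested in $Y$. Using (F2) for $W=Y$, the proof of Lemma~\ref{lem:polygon} shows that geodesic triangles lift from $X'=\C(Y)/N_{<Y}$ to $\C(Y)$. So $X'$ is $\delta$-hyperbolic, with $\delta$ independent of $K$.

Let $g\in N_Y\setminus N_{<Y}$, and consider a geodesic in $X'$ from a vertex to its image under $g$. After multiplying $g$ by an element of $N_{<Y}$, it lifts to a geodesic $\beta$ from $v$ to $gv$. Take a marking $x$ containing $\partial Y\cup v$. Apply Theorem~\ref{thm:main}(1) to the subsystem of annuli and axes with support nested in $Y$. By (F2), a step with proper support bends $\beta$ at a vertex, without changing its image in $X'$. Since $g\notin N_{<Y}$, we eventually reach a step at an axis $\alpha$ with support $Y$.

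At that stage, the projections of the endpoints of $\beta$ to $Q_\alpha$ are at distance at least $Kt_\alpha$ minus a constant. So $\beta$ fellow-travels $Q_\alpha$ for this distance. Hence there are a constant $C_1$ and vertices $u,u'$ of $\beta$ with
\[
|d(u,u')-Kt_\alpha|\le C_1,\qquad d(a_\alpha^{K}u,u')\le C_1 .
\]
In particular $\beta$ has length at least $Kt_\alpha-C_1$. This proves that the filling is $L$-deep for large $K$.

Now fix a large $K$, and let $R$ be large in terms of $K$. Suppose that a closed path of positive length in $\C(Y)/N_Y$ has all its subpaths of length at most $R$ geodesic. It lifts to an $R$-local geodesic $\gamma$ in $X'$. By \cite[III.H.1.13]{BH}, $\gamma$ is a quasi-geodesic with distinct endpoints, and it is close to a geodesic joining them, with constants depending only on $\delta$. By the previous paragraph, there are a constant $C_2$ and two vertices of $\gamma$ whose distance is within $C_2$ of $Kt_\alpha$, and whose images in $\C(Y)/N_Y$ are at distance at most $C_2$. They bound a subpath of length at most $R$, which is a contradiction.

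So every non-constant closed path can be shortened by changing a subpath of length at most $R$. This gives a linear isoperimetric inequality, and hence hyperbolicity \cite[III.H.2.9]{BH}.
\end{proof}

\subsection{The quotient curve complex}
We use the following criterion.

\begin{thm}[{\cite[Theorem 6.4]{BHMS}}]\label{thm:criterion}
Let a group act cocompactly on a flag complex $X$, with finite stabilisers of maximal simplices. Suppose that the following hold for all non-maximal, possibly empty, simplices $\Delta$ and $\Sigma$.
\begin{enumerate}
\item[(A)] After adding finitely many $\Stab(\Lk(\Delta))$-orbits of edges, $\Lk(\Delta)$ is hyperbolic and is quasi-isometrically embedded in $X-\bigcup_{\Lk(\Delta')=\Lk(\Delta)}\Delta'$.
\item[(B)] There are simplices $\Pi,\Pi'$ of $\Lk(\Delta)$ with $\Lk(\Delta)\cap\Lk(\Sigma)=\Lk(\Delta\star\Pi)\star\Pi'$.
\item[(C)] Either $\Lk(\Delta)$ is connected, or $\Delta$ has codimension one in a maximal simplex.
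\end{enumerate}
Then the group is hierarchically hyperbolic.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmi:hhg}]
For large $K$, Lemma~\ref{lem:links} allows us to use Theorem~\ref{thmi:filling} and Lemma~\ref{lem:chain}. In particular $G/N$ is acylindrically hyperbolic. Let $X$ be the simplicial complex whose vertices are the $N$-orbits of curves, and whose simplices are the images of multicurves. We check the hypotheses of Theorem~\ref{thm:criterion}.

\textbf{Simplices and links:} Let $g\in N$. If the curves $v$ and $gv$ are compatible, then $g\in N(gv)N(v)$, so $gv=v$. Hence multicurves inject into $X$. If $v,gv\in\Lk(\sigma)$ with $\sigma\ne\emptyset$, then Lemma~\ref{lem:chain} for $v,\sigma,gv$ gives $gv\in N(\sigma)v$. By induction, any two lifts of a simplex are $N$-translates of each other.

Next, a vertex $\bar v$ adjacent to all vertices of $\bar\sigma$ has a lift in $\Lk(\sigma)$. This is clear if $\sigma$ is a single curve. Otherwise write $\sigma=\sigma'\cup w$. By induction there is a lift $v\in\Lk(\sigma')$, and it is adjacent to some $gw$. Lemma~\ref{lem:chain} for $w,\sigma',v,gw$ gives $gw=abw$, with $a\in N(v)$ and $b\in N(\sigma')$. Then $b^{-1}v\in\Lk(\sigma)$.

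Thus $X$ is flag. For $\sigma\ne\emptyset$, the link of $\bar\sigma$ is $\Lk(\sigma)/N(\sigma)$. This is the join, over the components $Y$ of $S\setminus\sigma$ other than pairs of pants, of the quotients by $N_Y$ of the complexes of disjoint curves in $Y$. Condition (C) follows. The action is cocompact. The stabiliser of a maximal simplex is virtually generated by commuting twists of finite order, so it is finite.

\textbf{Condition (B):} We may assume that $\bar\Delta$, $\bar\Sigma$ and $\Lk(\bar\Delta)\cap\Lk(\bar\Sigma)$ are non-empty. Fix a lift $\Delta$. For a lift $\Sigma$, let $\Lambda(\Sigma)$ be the set of curves compatible with both $\Delta$ and $\Sigma$. These are the curves that do not cut the possibly disconnected subsurface $F$ filled by $\Delta\cup\Sigma$. Chains of such sets have bounded length, so we can choose $\Sigma$ with $\Lambda(\Sigma)$ non-empty and maximal under inclusion.

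Let $\tau$ be a maximal multicurve in $\Lambda(\Sigma)$. A domain not cut by $\tau$ is nested in a component of $F$ or is an annulus of $\tau$. So $N(\tau)$ preserves $\Lambda(\Sigma)$. By maximality, $\Lambda(r\Sigma)=\Lambda(\Sigma)$ for all $r\in N(\tau)$.

Any $\bar v\in\Lk(\bar\Delta)\cap\Lk(\bar\Sigma)$ has a lift $v\in\Lk(\Sigma)\cap\Lk(g\Delta)$ for some $g\in N$. Lemma~\ref{lem:chain} for $\Delta,\tau,\Sigma,v,g\Delta$ gives $g\Delta=abr\Delta$, with $a\in N(v)$, $b\in N(\Sigma)$ and $r\in N(\tau)$. Then $r^{-1}b^{-1}v\in\Lambda(r^{-1}\Sigma)=\Lambda(\Sigma)$. So $\Lk(\bar\Delta)\cap\Lk(\bar\Sigma)$ is spanned by the image of $\Lk(\Delta)\cap\Lk(\Sigma)$.

The latter complex equals $\Lk(\Delta\cup\Pi)\star\Pi'$. Here $\Delta\cup\Pi$ consists of $\partial F$ and a pants decomposition of $F$ compatible with $\Delta$, and $\Pi'=\partial F\setminus(\Delta\cup\Sigma)$. Taking images proves (B).

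\textbf{Condition (A):} If $\Delta$ is empty, this is Theorem~\ref{thmi:filling}. If the link is a non-trivial join, it is bounded. In the remaining case $S\setminus\Delta$ has exactly one component $Y$ that is not a pair of pants. We add the images of the Farey edges if $Y$ has complexity one. The link then has $1$-skeleton $\C(Y)/N_Y$, which is hyperbolic by Lemma~\ref{lem:links}.

Let $\rho_Y$ and $C$ be given by Theorem~\ref{thm:main}(2), for the system of Lemma~\ref{lem:axes}. No move applies to adjacent markings, so their $\rho_Y$-distance is at most $2C$.

A curve that does not cut $Y$ lies in a multicurve with the same link as $\Delta$. Hence, if $\bar v$ is a vertex of the complement appearing in (A), then any lift $v$ cuts every $N$-translate of $Y$. Let $x,y$ be markings containing $v$. By (F2), the support of a move applied to $y$ is not cut by $v$, so the resulting marking still contains $v$. Therefore $\rho_Y(\bar x,\bar y)\le2C$.

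Assign to each vertex $\bar v$ of the complement the image of a marking containing a lift of $\bar v$. Disjoint curves lie in a common marking, and Farey neighbours lie in nearby markings. So this assignment is coarsely Lipschitz for $\rho_Y$. For vertices of $\C(Y)$ we can use markings in $P_Y$. On these, $\rho_Y$ agrees with $d_Y$, and hence with the distance in $\C(Y)/N_Y$, up to a bounded error. So the link is quasi-isometrically embedded.
\end{proof}

\end{document}
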